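# Hölder continuity of the truncated gradient for widely degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar equations $\partial_tu-\operatorname{div}A(x,t,Du)=f$ that are elliptic only when $Du$ lies outside a compact convex set $E$. Strunk proved that $K(Du)$ is continuous for every continuous $K$ vanishing on $E$. He recorded as open, even for the model equation, whether the truncated gradient $(|Du|-1)_+Du/|Du|$ is Hölder continuous. We prove that it is, for all $n\ge2$ and $p>1$, and more generally for power-type degeneracy on uniformly convex $C^{1,1}$ bodies. For arbitrary $E$ we extend the continuity theorem to monotone fields, Dini coefficients and $f\in L^{n+2,1}$. The last condition is sharp in the Lorentz scale.

## 1. Introduction

Let $n\ge2$ and $\Omega_T=\Omega\times(0,T)$. A *solution* of

$$\partial_tu-\operatorname{div}A(x,t,Du)=f\quad\text{in }\Omega_T\tag{1.1}$$

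is a distributional solution $u\in L^2_{\rm loc}$ with $Du\in L^\infty_{\rm loc}$. The same a priori gradient bound is assumed in [16]. The model field is

$$A(x,t,\xi)=a(x,t)\,(|\xi|-1)_+^{p-1}\frac{\xi}{|\xi|},\qquad p>1,\quad 0<a_0\le a\le a_1.\tag{1.2}$$

Every time-independent $1$-Lipschitz function solves the homogeneous model equation. One therefore studies quantities such as $\mathcal G(Du)$, where $\mathcal G(\xi)=(|\xi|-1)_+\xi/|\xi|$.

### Known results

The stationary equation arises in congested traffic dynamics [3]. Continuity of $K(Du)$, for continuous $K$ vanishing on the degeneracy set, was proved by Santambrogio and Vespri [14] in the plane and by Colombo and Figalli [5] in all dimensions. Strunk [15] allowed Lipschitz dependence on $x$. Bögelein, Duzaar, Giova and Passarelli di Napoli treated the model system, both elliptic [1] and parabolic [2].

The most general scalar parabolic result I know is Strunk's [16, Theorem 1.3]. It gives continuity of $K(Du)$ under these assumptions:

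- $A=\nabla_\xi\mathcal F$, where $\mathcal F\geq 0$ is convex and $C^1$ in $\xi$ and vanishes on a bounded convex set $E$ with $0\in\operatorname{Int}E$;
- $\mathcal F$ is $C^2$ and locally uniformly elliptic outside $\overline E$;
- $A$ is Lipschitz in $x$, and $f\in L^q$ for some $q>n+2$.

Whether $\mathcal G(Du)$ is Hölder continuous for the model equation is stated as open in [16, Remark 3.12] and, for the elliptic case, in [15, Remark 3.8]; both refer to [1]. The more recent papers [8, 10, 11] concern second-order estimates and qualitative or partial regularity in the plane. To my knowledge the question has remained open.

### New results

Let $E\subset\mathbb R^n$ be nonempty, compact and convex. Write $d(\xi)=\operatorname{dist}(\xi,E)$, let $\pi(\xi)$ be the nearest point of $E$, and put $\nu(\xi)=(\xi-\pi(\xi))/d(\xi)$ for $\xi\notin E$. Let $\mathcal M(\Lambda)$ be the convex set of matrices $\mathbf a$, not necessarily symmetric, with $|\mathbf a|\le\Lambda$ and $\mathbf a\eta\cdot\eta\ge|\eta|^2/\Lambda$ for all $\eta$.

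We assume that $A$ is measurable in $t$ and continuous in $(x,\xi)$, and that the following hold uniformly in $(x,t)$.

**(A1)** $A$ is monotone in $\xi$, and bounded for $\xi$ in bounded sets.

**(A2)** $A$ is locally Lipschitz in $\xi\in\mathbb R^n\setminus E$. On each compact subset of $\mathbb R^n\setminus E$ we have $D_\xi A\in\mathcal M(\Lambda)$ a.e., for some $\Lambda$.

**(A3)** There is a nondecreasing $\omega$ such that, for every $m$, $|A(x,t,\xi)-A(y,t,\xi)|\le C_m\,\omega(|x-y|)$ when $|\xi|\le m$.

For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$, and let $\langle h\rangle_Q$ be the mean of $h$ over $Q$. Extend $f\in L^2(\Omega_T)$ by zero and set

$$\sigma(r)=r+\omega(r)+\sup_z\,r\,\langle f^2\rangle_{Q_r(z)}^{1/2}.$$

**Theorem 1.** *Assume (A1)–(A3) and $\int_0^1\sigma(r)\,dr/r<\infty$. The last condition holds if $\int_0^1\omega(r)\,dr/r<\infty$ and $f\in L^{n+2,1}$. Then, for every solution $u$ and every continuous $K$ vanishing on $E$, the function $K(Du)$ has a continuous representative in $\Omega_T$.*

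This contains [16, Theorem 1.3]. It weakens the assumptions on $f$ and on the $x$-dependence. In addition, $A$ need not be a gradient, be $C^1$ outside $E$, or vanish on $E$, and $E$ may have empty interior.

The main result strengthens the conclusion under the following power-type condition. Put

$$|\eta|_\xi^2=(\nu(\xi)\cdot\eta)^2+d(\xi)|\eta|^2.$$

**(P)** $A=0$ on $E$, and there are $p>1$, $L\ge1$ and $0<r_E\le R_E$ such that

$$\overline B_{r_E}\big(\pi(\xi)-r_E\nu(\xi)\big)\subset E\subset\overline B_{R_E}\big(\pi(\xi)-R_E\nu(\xi)\big)\quad\text{for all }\xi\notin E,$$

and, for a.e. $\xi$ with $0<d(\xi)<1$ and all $\eta,\tilde\eta$,

$$D_\xi A\,\eta\cdot\eta\ge L^{-1}d(\xi)^{p-2}|\eta|_\xi^2,\qquad |D_\xi A\,\eta\cdot\tilde\eta|\le L\,d(\xi)^{p-2}|\eta|_\xi|\tilde\eta|_\xi.\tag{1.3}$$

Condition (P) holds for (1.2). More generally, it holds for $A=a(x,t)\nabla(|\xi|_E-1)_+^p$, where $|\cdot|_E$ is the Minkowski functional of a $C^2$ convex body with positive curvature and $0\in\operatorname{Int}E$.

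**Theorem 2.** *Assume (A1)–(A3), (P), and $\sigma(r)\le Cr^b$ on $(0,1]$ for some $b>0$. The last condition holds if $\omega$ is a positive power and $f\in L^q$ with $q>n+2$. Let $u$ be a solution and let $Q'\Subset Q\Subset\Omega_T$ be cylinders. Then there is $\alpha>0$, depending only on the constants in the hypotheses and on $\|Du\|_{L^\infty(Q)}$, such that*

$$K(Du)\in C^{\alpha,\alpha/2}(Q')\quad\text{for every Lipschitz }K\text{ vanishing on }E.$$

**Corollary 3.** *Let $u$ solve (1.1), (1.2), with $a$ measurable in $t$ and uniformly Hölder continuous in $x$. If $f\in L^q(\Omega_T)$ with $q>n+2$, then $\mathcal G(Du)$ and $(|Du|-1)_+^{p-1}Du/|Du|$ are locally Hölder continuous. The same holds for the stationary equation when $f\in L^q(\Omega)$ with $q>n$.*

Indeed, $\mathcal G$ is Lipschitz and the second field equals $|\mathcal G|^{p-2}\mathcal G$. Hölder's inequality bounds the last term of $\sigma$ by $Cr^{1-(n+2)/q}$, or by $Cr^{1-n/q}$ in the stationary case.

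Corollary 3 answers the Hölder question of [15, 16]. We do not treat systems or determine the best exponent. Section 8 verifies the remaining claims about the hypotheses. It also shows that $L^{n+2,1}$ is sharp and that (P) cannot be dropped.

### Method

Several ingredients are borrowed. Truncated directional derivatives are used as in [5, 14]. Intrinsic scaling, the alternative between degenerate and non-degenerate behaviour, and the integration by parts in Lemma 5 come from the work of DiBenedetto and Friedman; see [6]. The excess iteration in Section 7 follows the pattern of [7, 9]. A related intrinsic scaling was used for one-dimensional mean field games in [4].

The new argument is in Section 5. Near a point where $d(Du)=\delta$ we work in a tube of aspect ratio $\sqrt\delta$, directed along $\nu(Du)$. An induction on the level $\delta$ shows that the tube contains no point of a slightly higher level. The geometry of $E$ then bounds the integral of the normalized deficit of the axial derivative along *every* axial line. This bound permits a De Giorgi iteration on *projections* of level sets, with constants independent of $\delta$.

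## 2. Two linear lemmas

Write $x=(x',x_n)$, $Z_r=B'_r\times(-r,r)\subset\mathbb R^{n-1}\times\mathbb R$, and $\mathcal C_r=Z_r\times(-r^2,r^2)$. Solutions, subsolutions and supersolutions of

$$\partial_th=\operatorname{div}(\mathbf aDh)\tag{2.1}$$

are locally in $L^2_tH^1_x$. For measurable $\mathbf a\in\mathcal M(\Lambda)$ we use the following De Giorgi–Nash–Moser estimates; see [12, Chapter VI] and [17]. The constants $C$ and $\beta>0$ depend on $n,\Lambda$.

- **(L1)** A nonnegative subsolution in $Q_r$ satisfies $\sup_{Q_{r/2}}h\le C\langle h^2\rangle_{Q_r}^{1/2}$.
- **(L2)** A solution in $Q_r$ is continuous, and $\operatorname{osc}_{Q_{\theta r}}h\le C\theta^\beta\langle|h-k|^2\rangle_{Q_r}^{1/2}$ for $\theta\le1/2$ and $k\in\mathbb R$.
- **(L3)** A continuous nonnegative supersolution in $\mathcal C_8$ satisfies $\iint_{Z_7\times(-49,-s)}h\le C(n,\Lambda,s)\,h(0)$ for $0<s<1$. This is the weak Harnack inequality, applied along finite chains of cylinders.

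**Truncation.** Let $g$ be a continuous solution of (2.1), with $\mathbf a$ bounded and $\mathbf a\eta\cdot\eta\ge0$. Let $U$ be a union of components of $\{g<1/2\}$. Then

$$h=g\ \text{ in }U,\qquad h=\tfrac12\ \text{ outside }U\tag{2.2}$$

is a continuous supersolution. Indeed, for $k<1/2$ the function $\min(h,k)$ is locally either constant or equal to $\min(g,k)$, so it is a supersolution. Now let $k\uparrow1/2$. Since $Dh=\mathbf 1_UDg$, we may replace $\mathbf a$ by the identity outside $U$.

**Lemma 4.** *For every $\mu>0$ there is $\lambda=\lambda(n,\Lambda,\mu)>0$ with the following property. If $0\le h\le1$ is a continuous supersolution in $\mathcal C_8$, $\mathbf a\in\mathcal M(\Lambda)$, and $h(0)\le\lambda$, then*

$$\Big|\Big\{(x',t)\in B_6'\times(-36,0):\ \max_{|x_n|\le6}h(x',x_n,t)\ge\tfrac18\Big\}\Big|\le\mu.$$

*Proof.* By (L3), $I:=\iint_{Z_6\times(-36,0)}h^2\le C(n,\Lambda,s)\lambda+Cs$. Caccioppoli's inequality for the subsolution $1-h$ gives $\iint_{\mathcal C_6}|Dh|^2\le C$. On almost every line,

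$$\max_{|x_n|\le6}h^2\le\int_{-6}^6\big(h^2+2h|\partial_nh|\big)\,dx_n.$$

The measure in question is therefore at most $64(I+C\sqrt I)$. Choose $s$ small, and then $\lambda$. ∎

**Lemma 5.** *Let $g\ge0$ be a continuous solution of (2.1) in $\mathcal C_1$, with $\mathbf a$ bounded and $\mathbf a\eta\cdot\eta\ge0$. Assume that*

1. *$\mathbf a\in\mathcal M(\Lambda)$ a.e. on $\{g<1/2\}$;*
2. *$\mathbf aDg=\partial_nV$ for a vector field $V$ that is locally in $L^2_tH^1_x$;*
3. *$\int_{-1}^1(g+|V|^2)\,dx_n\le N$ for a.e. $(x',t)$.*

*There are $\lambda,\tau\in(0,1/8)$, depending only on $n,\Lambda,N$, such that $g(0)\le\lambda$ implies $g\le1/4$ in $Q_\tau$.*

*Proof.* After a parabolic dilation we may work in $\mathcal C_8$, with $8N$ in place of $N$. Put

$$r_j=\tfrac12+2^{-j-1},\qquad k_j=\tfrac14-2^{-j-3},\qquad W_j=Z_{r_j}\times(-r_j,\tau^2).$$

Let $P_j$ be the projection of $W_j\cap\{g>k_j\}$ onto the variables $(x',t)$, and let $Y_j=|P_j|$. Lemma 4, applied to $\min(g,1/2)$, gives $Y_0\le\mu+C\tau^2$. Here $\mu$ is as small as we wish if $\lambda$ is small.

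Define $\psi(s)=\min\{(s-k_j)_+,\,k_{j+1}-k_j\}$ and $\Psi(s)=\int_0^s\psi$. For $s\ge0$,

$$\tfrac12\psi(s)^2\le\Psi(s)\le s\,\mathbf 1_{\{s>k_j\}}.$$

Take a cutoff $0\le\phi\le1$ that equals $1$ on $W_{j+1}$, vanishes near the parabolic boundary of $W_j$, and satisfies $|D\phi|^2+|D^2\phi|+|\partial_t\phi|\le C4^j$.

Test the equation with $\psi(g)\phi^2$ up to a time $t_1<\tau^2$, using Steklov averages. In the term containing $D\phi^2$, use assumption 2 and integrate by parts in $x_n$. Since $\psi'(g)\in\{0,1\}$ vanishes where $g\ge1/4$, we obtain

$$\int\Psi(g)\phi^2\Big|_{t_1}+\frac1\Lambda\iint|D\psi(g)|^2\phi^2\le\iint\Psi(g)\,\partial_t\phi^2+\iint V\cdot\partial_n\big(\psi(g)D\phi^2\big).$$

Absorb the term containing $\partial_n\psi(g)$ by Young's inequality. For $G=\psi(g)\phi$, assumption 3 then gives

$$\sup_{t<\tau^2}\int G^2+\iint_{W_j}|DG|^2\le C4^j\iint_{W_j\cap\{g>k_j\}}(1+g+|V|^2)\le C4^jY_j.$$

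Also $|W_j\cap\{G>0\}|\le2Y_j$. The parabolic Sobolev embedding into $L^{2(n+2)/n}$ [6, Chapter I, Proposition 3.1] and Hölder's inequality yield

$$\iint_{W_j}G^2\le C4^jY_j^{1+2/(n+2)}.$$

On each line over $P_{j+1}$, the function $G$ attains the value $2^{-j-4}$ and vanishes at the ends. Hence

$$4^{-j-4}Y_{j+1}\le2\iint_{W_j}G\,|\partial_nG|\le C4^jY_j^{1+1/(n+2)}.$$

Here $C$ depends only on $n,\Lambda,N$. It follows that $Y_j\to0$ if $Y_0$ is small enough, which we ensure by the choice of $\lambda$ and $\tau$. By continuity, $g\le1/4$ in $Z_{1/2}\times(-1/2,\tau^2)\supset Q_\tau$. ∎

## 3. Comparison with a frozen equation

Assume the hypotheses of Theorem 1. Fix cylinders $Q'\Subset Q\Subset\Omega_T$, and choose $M$ with $|Du|\le M$ in $Q$ and $\{d\le1\}\subset B_M$. Unless stated otherwise, constants depend only on $M$ and on the constants in the hypotheses.

Since $r^{n/2}\sigma(r)$ is nondecreasing, $\sigma(r)\le C\int_r^{2r}\sigma(s)\,ds/s$. Therefore

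$$\sum_{j\ge0}\sigma(\theta^jr)\le C\int_0^{2r}\sigma(s)\frac{ds}s\qquad(0<\theta,r\le\tfrac12).\tag{3.1}$$

### Modification at infinity

Take $\chi\in C_c^\infty(B_{3M})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2M}$. Replace $A$ by

$$\chi(\xi)A(x,t,\xi)+k\,(|\xi|-M)_+\frac\xi{|\xi|},\qquad k=2+2\sup|A||D\chi|.$$

The second term is monotone and Lipschitz, and its Jacobian is at least $\frac k2I$ for $|\xi|\ge2M$. So the new field is monotone. It agrees with the old one for $|\xi|\le M$, so the equation in $Q$ and condition (P) are unaffected. We now have $|A|\le C(1+|\xi|)$ and, for every $\delta>0$,

$$D_\xi A\in\mathcal M(\Lambda_\delta)\quad\text{a.e. in }\{d\ge\delta\}.\tag{3.2}$$

### Monotonicity

Fix $z_0=(x_0,t_0)\in Q'$ and $r\le1/2$ with $Q_r=Q_r(z_0)\subset Q$. Set $A^0(t,\xi)=A(x_0,t,\xi)$ and

$$J(t,\xi,\zeta)=\big(A^0(t,\xi)-A^0(t,\zeta)\big)\cdot(\xi-\zeta)\ge0.$$

For $0<\delta\le1$ there is $c_\delta>0$ such that

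$$J(t,\xi,\zeta)\ge c_\delta|\xi-\zeta|^2\quad\text{if }\max\{d(\xi),d(\zeta)\}\ge\delta.\tag{3.3}$$

To see this, let $l=|\xi-\zeta|$. The part of the segment $[\xi,\zeta]$ lying in $\{d>\delta/2\}$ has length at least

$$\max\{\min(l,\delta/2),\ l-\operatorname{diam}E-1\}\ge c\delta l.$$

Use (3.2) on that part and monotonicity on the rest. Under (P) the lower ellipticity bound on that part is at least $c\delta^{p-1}$, so we may take

$$c_\delta=c\,\delta^p\quad\text{under (P)}.\tag{3.4}$$

Taking $\delta=1$ in (3.3) also gives $|\xi-\zeta|^2\le C(1+J)$ for all $\xi,\zeta$.

### The comparison function

For $0<\varepsilon\le1/2$ let $A^\varepsilon=A^0*\varrho_\varepsilon+\varepsilon\xi$, where $\varrho_\varepsilon$ is a standard mollifier in $\xi$. This field is smooth in $\xi$, globally Lipschitz and strongly monotone. Moreover,

$$D_\xi A^\varepsilon\in\mathcal M(\Lambda_{\delta/2}+1)\quad\text{in }\{d\ge\delta\},\quad\text{if }\varepsilon\le\delta/2.\tag{3.5}$$

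We have $\partial_tu\in L^2_tH^{-1}_x$ on $Q_r$. By the existence theorem for monotone parabolic equations [13, Chapter 2], there is $v$ with $v-u\in L^2_tH^1_{0,x}$, with $v-u=0$ at the initial time, and with

$$\partial_tv=\operatorname{div}A^\varepsilon(t,Dv)\quad\text{in }Q_r.$$

Write $J=J(t,Du,Dv)$ and $X=\langle|Du-Dv|^2\rangle_{Q_r}^{1/2}$. The function $o_\varepsilon(t)=\sup_\xi|A^0*\varrho_\varepsilon-A^0|$ is uniformly bounded and tends to zero for each $t$. Test the difference of the two equations with $u-v$ and use Poincaré's inequality on time slices. This gives

$$\langle J\rangle_{Q_r}\le C\Big(\omega(r)+r\langle f^2\rangle_{Q_r}^{1/2}+\langle o_\varepsilon^2\rangle_{Q_r}^{1/2}+\varepsilon M\Big)X.$$

We always take $\varepsilon$ so small that the last two terms in the bracket sum to at most $r$. Since $X^2\le C(1+\langle J\rangle_{Q_r})$ and $\sigma(r)\le C$, it follows that

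$$\langle J\rangle_{Q_r}\le C\sigma(r)X,\qquad X\le C.\tag{3.6}$$

By difference quotients, $Dv$ is locally in $L^2_tH^1_x$. Each derivative $\partial_ev$, $|e|=1$, solves (2.1) with $\mathbf a=D_\xi A^\varepsilon(t,Dv)$, and

$$\mathbf aD\partial_ev=\partial_e\big[A^\varepsilon(t,Dv)\big].\tag{3.7}$$

In particular, $Dv$ is continuous by (L2). The function $(\partial_ev-M)_+$ is a subsolution, and (3.5) applies with $\delta=1$ where it is positive. Thus (L1) and (3.6) give

$$|Dv|\le H,\qquad w:=d(Dv)\le H\qquad\text{in }Q_{r/2},\tag{3.8}$$

with $H\ge1$ independent of $\varepsilon,z_0,r$.

Both theorems follow from the next proposition.

**Proposition 6.** *(a) For each $\delta\in(0,1)$ there is $\theta_\delta\in(0,1/4]$, independent of $z_0$ and $r$, such that for all sufficiently small $\varepsilon$,*

$$\sup_{Q_{\theta_\delta r}}w\le\delta\qquad\text{or}\qquad\operatorname*{osc}_{Q_{\theta_\delta r}}Dv\le\delta.$$

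*(b) Under (P) one can take $\theta_\delta=c\,\delta^\gamma$, with $c,\gamma>0$ independent of $\delta$.*

Parabolic rescaling preserves gradients and all the bounds on $A^\varepsilon$. In Sections 4 and 5 we therefore take $z_0=0$ and $r=4$, so that (3.8) holds in $Q_2$.

For $\xi\notin E$ define the affine function

$$\ell_\xi(\zeta)=\nu(\xi)\cdot(\zeta-\pi(\xi)).$$

It is $1$-Lipschitz and nonpositive on $E$. Hence $\ell_\xi\le d$, with equality at $\xi$.

## 4. Proof of Proposition 6(a)

Let $\varepsilon\le\delta/4$. Take $\lambda,\tau$ from Lemma 5 with $\Lambda=\Lambda_{\delta/4}+1$ and $N=C\delta^{-2}$, where $C$ is large. Put $\rho_j=(\tau/4)^j$ and $\mu_j=\sup_{Q_{\rho_j}}w$. Choose $k$ with $(1-\lambda)^kH\le\delta$.

If $\mu_k\le\delta$, the first alternative holds in $Q_{\rho_k}$. Otherwise there is $j<k$ with $\mu_{j+1}>(1-\lambda)\mu_j$, and $\mu_j>\delta$. Choose $z_1\in Q_{\rho_{j+1}}$ with $w(z_1)>(1-\lambda)\mu_j$. Put $\xi=Dv(z_1)$, rotate so that $\nu(\xi)=e_n$, and set

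$$g=1-\ell_\xi(Dv)/\mu_j,\qquad V=-A^\varepsilon(t,Dv)/\mu_j.$$

In $z_1+\mathcal C_{\rho_j/2}\subset Q_{\rho_j}$ we have $0\le g\le C/\delta$ and $|V|\le C/\delta$. By (3.7), $\mathbf aDg=\partial_nV$. Also $g(z_1)<\lambda$, and $w>\delta/2$ wherever $g<1/2$.

Lemma 5, rescaled, gives $g\le1/4$ in $Q_{\tau\rho_j/2}(z_1)\supset Q_{\rho_k}$. So $\mathbf a\in\mathcal M(\Lambda)$ throughout $Q_{\rho_k}$. By (L2) and (3.8), $\operatorname{osc}Dv\le\delta$ on a smaller concentric cylinder whose radius depends only on $\delta$ and the data. ∎

## 5. Proof of Proposition 6(b)

Assume (P). In this section $\delta_*\in(0,1)$ denotes the prescribed level, and $\delta$ ranges over $[\delta_*,H]$. We take $\varepsilon$ small depending on $\delta_*$. **No constant below depends on $\delta_*$, $\delta$ or $\varepsilon$.**

### 5.1. Geometry

**Lemma 7.** *Let $d(\xi)=\delta\in[\delta_*,H]$ and $e=\nu(\xi)$. Let a prime denote projection onto $e^\perp$, and put $S=e\otimes e+\sqrt\delta\,(I-e\otimes e)$. Then:*

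*(i) $|\nu(\zeta)-e|^2\le\frac2{r_E}\big(d(\zeta)-\ell_\xi(\zeta)\big)$ for $\zeta\notin E$.*

*(ii) $|(\zeta-\xi)'|^2\le C\big(\mu-\ell_\xi(\zeta)\big)$ if $d(\zeta)\le\mu\le2H$.*

*(iii) $|\delta^{1-p}S^{-1}A^\varepsilon(t,\zeta)|^2\le C\big(4-\ell_\xi(\zeta)/\delta\big)$ if $d(\zeta)\le2\delta$.*

*(iv) $\delta^{2-p}S^{-1}D_\xi A^\varepsilon(t,\zeta)S^{-1}\in\mathcal M(\Lambda_*)$ if $d(\zeta)\le2\delta$ and $\ell_\xi(\zeta)\ge\delta/2$.*

*Proof.* (i) The point $\pi(\zeta)-r_E\nu(\zeta)+r_Ee$ lies in $E$. Hence

$$\ell_\xi(\pi(\zeta))\le-r_E(1-e\cdot\nu(\zeta))=-\tfrac{r_E}2|\nu(\zeta)-e|^2.$$

Now use $\ell_\xi(\zeta)\le\ell_\xi(\pi(\zeta))+d(\zeta)$.

(ii) The enclosing ball at $\pi(\xi)$ gives

$$|(\zeta-\xi)'|^2\le(R_E+\mu)^2-(R_E+\ell_\xi(\zeta))^2\le2(R_E+\mu)(\mu-\ell_\xi(\zeta)).$$

For (iii) and (iv) we first consider $A^0$. By (3.2), the bounds (1.3) hold for $0<d\le4H$ with a larger $L$. Integration along the normal segment from $\pi(\zeta)$ to $\zeta\notin E$ gives, in this range,

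$$|A^0(t,\zeta)\cdot\eta|\le C\,d(\zeta)^{p-1}|\eta|_\zeta.\tag{5.1}$$

Note that $|\eta|_\xi$ is comparable to $|S\eta|$. If $0<d(\zeta)\le3\delta$, then (i) gives

$$|\eta|_\zeta\le|e\cdot\eta|+\big(|\nu(\zeta)-e|+\sqrt{3\delta}\big)|\eta|\le C\big(4-\ell_\xi(\zeta)/\delta\big)^{1/2}|S\eta|.$$

Since $A^0=0$ on $E$, this proves (iii) for $A^0$.

If also $\ell_\xi(\zeta)\ge\delta/4$, then $d(\zeta)$ is comparable to $\delta$ and $|\nu(\zeta)-e|\le C\sqrt\delta$. So $|\eta|_\zeta$ is comparable to $|S\eta|$. By (1.3), statement (iv) holds for $A^0$ a.e. on the larger set $\{d\le3\delta,\ \ell_\xi\ge\delta/4\}$.

For small $\varepsilon$, (iv) passes to $A^\varepsilon$, because $\mathcal M(\Lambda)$ is convex and $|\varepsilon\delta^{2-p}S^{-2}|\le1$. Finally, (5.1) and (3.2) show that $A^\varepsilon\to A^0$ uniformly for bounded $\zeta$, uniformly in $x_0$ and $t$. Since $4-\ell_\xi(\zeta)/\delta\ge2$ in (iii), that estimate also passes to $A^\varepsilon$. ∎

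### 5.2. From one level to the next

Let $z=(x,t)\in Q_2$ with $w(z)=\delta\ge\delta_*$. Put $e=\nu(Dv(z))$ and $\ell_z=\ell_{Dv(z)}$. Define the tube

$$T(z,R)=\big\{(\bar x,\bar t):\ |(\bar x-x)\cdot e|<R,\ \ |(\bar x-x)'|<R\sqrt\delta,\ \ |\bar t-t|<R^2\delta^{2-p}\big\}.$$

Given $\kappa\in(1,2)$, we call $z$ **$R$-regular** if $T(z,R)\subset Q_2$ and

$$w(z)/\kappa<\ell_z(Dv)\le w<\kappa\,w(z)\quad\text{in }T(z,R).$$

**Lemma 8.** *There are $\kappa\in(1,9/8)$, $\vartheta,\beta\in(0,1)$ and $C$ with the following property. Suppose that $w(z)=\delta\ge\delta_*$, that $T(z,R)\subset Q_2$, and that every $z_1\in T(z,R)$ with $w(z_1)=\kappa\delta$ is $R$-regular. Then $z$ is $\vartheta R$-regular, and*

$$|Dv-Dv(z)|\le C(R'/R)^\beta\quad\text{in }T(z,R'),\quad\text{for }0<R'\le\vartheta R.\tag{5.2}$$

*Proof.* Put $\xi=Dv(z)$ and rotate so that $e=e_n$. Let $\rho=c_0R$, where $c_0\le1/8$ is fixed in Steps 1 and 3. All constants in Steps 1–4 are independent of $\kappa\in(1,9/8)$.

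Introduce coordinates $(y,s)$ by

$$(\bar x,\bar t)=(x+\rho Sy,\ t+\rho^2\delta^{2-p}s).$$

Then $T(z,m\rho)$ corresponds to $\mathcal C_m$. In $\mathcal C_8$ define

$$\tilde v=\frac{v-\xi\cdot\bar x}{\rho\delta},\qquad\varphi=(\kappa-1)y_n-\tilde v,\qquad g=\partial_n\varphi,$$

$$V=-\delta^{1-p}S^{-1}A^\varepsilon(\bar t,Dv),\qquad\tilde{\mathbf a}=\delta^{2-p}S^{-1}D_\xi A^\varepsilon(\bar t,Dv)S^{-1}.$$

Here $Dv$ is the original gradient, while derivatives of $\tilde v,\varphi,g,V$ are taken in $(y,s)$. The chain rule gives

$$D\tilde v=\delta^{-1}S(Dv-\xi),\qquad g=\kappa-\ell_z(Dv)/\delta,\qquad g(0)=\kappa-1,$$

and

$$\partial_s\varphi=\operatorname{div}V,\qquad\partial_nV=\tilde{\mathbf a}Dg.\tag{5.3}$$

The function $g$ and the components of $D\tilde v$ solve (2.1) with matrix $\tilde{\mathbf a}$.

Call $z_1=(x_1,t_1)\in T(z,8\rho)$ a *high point* if $w(z_1)=\kappa\delta$. By hypothesis, high points are $R$-regular.

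**Step 1. If $z_1$ is a high point, then $\ell_z(Dv)<0$ throughout $T(z_1,R)$.**

Suppose that $z_2\in T(z_1,R)$ and that $\zeta=Dv(z_2)$ satisfies $\ell_z(\zeta)\ge0$. Regularity of $z_1$ gives $0<\ell_{z_1}(\zeta)\le d(\zeta)<4\delta$. Apply Lemma 7(i) to $\zeta$ twice, with base points $\xi$ and $Dv(z_1)$. With $\hat e=\nu(Dv(z_1))$ we obtain $|e-\hat e|\le C\sqrt\delta$.

Since $z_1\in T(z,8\rho)$, it follows that

$$|x-x_1|\le C\rho,\qquad|(I-\hat e\otimes\hat e)(x-x_1)|\le C\rho\sqrt\delta,\qquad|t-t_1|\le C\rho^2(\kappa\delta)^{2-p}.$$

For small $c_0$ this means $z\in T(z_1,R)$. Regularity of $z_1$ then gives $w(z)>\delta$, a contradiction.

**Step 2. There is an axial segment on which $g<1/8$.**

Let $U$ be the component of $\{g<1/2\}\cap\mathcal C_8$ containing the origin. On $U$ we have $\ell_z(Dv)>\delta/2$, so by Step 1 it contains no high point. Since $U$ is connected and $w$ is continuous, $w<\kappa\delta$ on $U$. Consequently $g>0$ on $U$, and $\tilde{\mathbf a}\in\mathcal M(\Lambda_*)$ there by Lemma 7(iv).

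Apply Lemma 4 to the truncation (2.2), with $\mu=|B_6'|$. If $\kappa-1$ is small, depending only on $n,\Lambda_*$, there is $(\bar y',\bar s)\in B_6'\times(-36,0)$ with

$$g(\bar y',y_n,\bar s)<\tfrac18\quad\text{for all }|y_n|\le6.\tag{5.4}$$

**Step 3. We have $w<\kappa\delta$ throughout $T(z,6\rho)$.**

Otherwise, by connectedness, $T(z,6\rho)$ contains a high point $z_1$. Let $z_2=(x_2,t_2)$ be the point of the segment (5.4) with the same $n$-th coordinate as $z_1$. In the original variables,

$$|x_2-x_1|\le12\rho\sqrt\delta,\qquad|t_2-t_1|\le72\rho^2\delta^{2-p}.$$

For small $c_0$ this implies $z_2\in T(z_1,R)$, whatever the direction of that tube. Step 1 gives $\ell_z(Dv(z_2))<0$. Thus $g>1$ at that point, contradicting (5.4).

**Step 4. A bound on every axial line.**

By Step 3, Lemma 7(ii) with $\mu=\kappa\delta$, and Lemma 7(iii),

$$g\ge0,\qquad|D'\varphi|^2\le Cg,\qquad|V|^2\le C(1+g)\qquad\text{in }\mathcal C_6.\tag{5.5}$$

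Let $y',\hat y'\in B_6'$, $-6<h<5$ and $|s|<36$. Integrating $D\varphi$ along a straight segment gives

$$\varphi(\hat y',h+1,s)-\varphi(y',h,s)\ge\inf_{k\ge0}\big(k-12\sqrt{Ck}\big)\ge-C.$$

Put $I_m(y',s)=\int_{-m}^mg\,dy_n=\varphi(y',m,s)-\varphi(y',-m,s)$. Using the last inequality at both ends, we find

$$I_m(y',s)\le I_{m+1}(\hat y',s)+C\qquad(y',\hat y'\in B_6',\ \ 0<m\le4).\tag{5.6}$$

Choose a cutoff $\phi\in C_c^\infty(Z_4)$ with $\phi=1$ on $Z_2$, and let $Y(s)=\int g\phi^4\,dy$. By (5.4) and (5.6) with $m=4$, we have $Y(\bar s)\le C$. By (5.3) and (5.5),

$$|Y'(s)|=\Big|\int V\cdot D\partial_n(\phi^4)\,dy\Big|\le C\int(1+g)^{1/2}\phi^2\,dy\le C(1+Y(s)).$$

Gronwall's inequality, used in both time directions, gives $Y\le C$ on $(-36,36)$. So for every such $s$ there is $\hat y'\in B_2'$ with $I_2(\hat y',s)\le C$. Now (5.6) with $m=1$ and (5.5) yield

$$\int_{-1}^1(g+|V|^2)\,dy_n\le N\quad\text{for all }y'\in B_1'\text{ and a.e. }|s|<1,$$

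where $N$ depends only on the data.

**Step 5. Conclusion.**

By Step 3 and Lemma 7(iv), $\tilde{\mathbf a}\in\mathcal M(\Lambda_*)$ on $\mathcal C_1\cap\{g<1/2\}$. So all the hypotheses of Lemma 5 hold. Fix $\kappa$ so that $\kappa-1$ is below the thresholds of that lemma and of Step 2. Then $g\le1/4$ in $Q_\tau$.

In $Q_\tau$ we therefore have $\tilde{\mathbf a}\in\mathcal M(\Lambda_*)$ and, by (5.5), $|D\tilde v|\le C$. Since $D\tilde v(0)=0$, (L2) gives

$$|D\tilde v|\le Cm^\beta\quad\text{in }\mathcal C_m,\quad\text{for }m\le\tau/4.$$

Fix $m\le\tau/4$ so small that $\ell_z(Dv)/\delta=1+\partial_n\tilde v>1/\kappa$ in $\mathcal C_m$. Together with Step 3, this shows that $z$ is $\vartheta R$-regular for $\vartheta=c_0m$. Finally, $|Dv-\xi|\le H|D\tilde v|$ gives (5.2). ∎

### 5.3. Induction on the level

Say that $z$ lies in *band* $k\ge0$ if $w(z)\ge\delta_*$ and $H\kappa^{-k-1}<w(z)\le H\kappa^{-k}$. There is a constant $C_1$ such that, for such $z$,

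$$T(z,R)\subset Q_{C_1\kappa^{pk}R}(z).$$

Lemma 8 remains true if $\vartheta$ is decreased, so assume $\vartheta\kappa^p\le1/2$. Put $R_k=\vartheta^k/(2C_1)$.

We claim that every $z\in Q_{1+2^{-k-1}}$ in band $k$ satisfies the hypotheses of Lemma 8 with $R=R_k$, and hence is $R_{k+1}$-regular. First,

$$T(z,R_k)\subset Q_{2^{-k-1}}(z)\subset Q_{1+2^{-k}}\subset Q_2.$$

If $k=0$, then $\kappa w(z)>H$, so no point of the tube has $w=\kappa w(z)$. If $k\ge1$, any such point lies in band $k-1$ and in $Q_{1+2^{-k}}$. It is $R_k$-regular by the induction hypothesis. This proves the claim.

Let $\gamma_0=\log(1/\vartheta)/\log\kappa$. If $z\in Q_1$ lies in band $k$, then $R_k\ge c\delta_*^{\gamma_0}$. Since $1-p/2<1/2$ and $\delta_*\le w(z)\le H$, we also have

$$Q_{2\theta}(z)\subset T(z,C\theta\delta_*^{-1/2})\quad\text{for all }\theta>0.$$

Take $\gamma=\gamma_0+\frac12+\frac1\beta$ and $\theta=c\delta_*^\gamma$ with $c$ small. Then (5.2) gives $|Dv-Dv(z)|\le\delta_*/2$ in $Q_{2\theta}(z)$.

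If some $z\in Q_\theta$ has $w(z)>\delta_*$, it follows that $\operatorname{osc}_{Q_\theta}Dv\le\delta_*$. Otherwise $w\le\delta_*$ in $Q_\theta$. This proves Proposition 6(b). ∎

## 6. Proof of Theorem 2

We may assume that $K$ is real-valued and $1$-Lipschitz, so that $|K|\le d$. Let $z_0\in Q'$, let $v$ be the comparison function on $Q_r(z_0)$, and put $s=\theta_\delta r=c\delta^\gamma r$. Take $\varepsilon$ sufficiently small.

In either alternative of Proposition 6, $\operatorname{osc}_{Q_s}K(Dv)\le2\delta$. By (3.3) and (3.4),

$$|K(Du)-K(Dv)|^2\le4\delta^2+C\delta^{-p}J.$$

Combining this with (3.6) and $\sigma(r)\le Cr^b$, we get

$$\inf_{k\in\mathbb R}\big\langle|K(Du)-k|^2\big\rangle_{Q_s(z_0)}\le C\delta^2+C\delta^{-p-\gamma(n+2)}r^b.$$

Choose $r=\delta^{\gamma_1}$ with $\gamma_1=(2+p+\gamma(n+2))/b$. Then $s=c\delta^{\gamma+\gamma_1}$, and the right side is at most $Cs^{2\alpha}$ with $\alpha=1/(\gamma+\gamma_1)$.

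This holds for all $z_0\in Q'$ and all sufficiently small $s$, uniformly. Campanato's characterization of Hölder continuity, applied after slightly enlarging $Q'$, gives $K(Du)\in C^{\alpha,\alpha/2}(Q')$. ∎

## 7. Proof of Theorem 1

For $z\in Q'$ and small $r$ set

$$\xi_{z,r}=\langle Du\rangle_{Q_r(z)},\qquad\Phi(z,r)=\langle|Du-\xi_{z,r}|^2\rangle_{Q_r(z)}^{1/2},\qquad W(z,r)=\langle d(Du)\rangle_{Q_r(z)}.$$

These quantities are continuous in $(z,r)$. Fix $\delta\in(0,1)$. In this section constants may depend on $\delta$.

**Step 1. Excess decay.** We show that there are $\lambda_0,\theta\in(0,1/4)$ and $C_0$ such that

$$d(\xi_{z,r})\ge4\delta,\quad\Phi(z,r)+\sigma(r)\le\lambda_0\quad\Longrightarrow\quad\Phi(z,\theta r)\le\tfrac12\Phi(z,r)+C_0\sigma(r).\tag{7.1}$$

Abbreviate $\xi=\xi_{z,r}$, $\Phi=\Phi(z,r)$ and $\sigma=\sigma(r)$. Let $v$ be the comparison function on $Q_r(z)$, with $\varepsilon$ sufficiently small.

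Where both $d(Du)$ and $d(Dv)$ are less than $\delta$, we have $|Du-Dv|\le\operatorname{diam}E+2\le C|Du-\xi|$. Elsewhere (3.3) applies. By (3.6), $X^2\le C\Phi^2+C\sigma X$, so $X\le C(\Phi+\sigma)$. Thus

$$\langle|Dv-\xi|^2\rangle_{Q_r}^{1/2}\le C(\Phi+\sigma),\qquad\langle J\rangle_{Q_r}\le C\sigma(\Phi+\sigma).$$

If $\lambda_0$ is small, some point of $Q_{\theta_\delta r}$ has $|Dv-\xi|\le\delta$, and hence $w\ge3\delta$. The second alternative of Proposition 6(a) must then hold, so $w\ge\delta$ throughout $Q_{\theta_\delta r}$.

On this cylinder we can apply (L2) to $Dv$, by (3.5), and we can apply (3.3) to $Du-Dv$. For $\theta\le\theta_\delta/2$ this gives

$$\Phi(z,\theta r)\le C\theta^\beta(\Phi+\sigma)+C\theta^{-(n+2)/2}\sqrt{\sigma(\Phi+\sigma)}.$$

Choose $\theta$ with $C\theta^\beta\le1/4$ and use Young's inequality. This proves (7.1).

**Step 2. Iteration.** Let $\Gamma=\theta^{-(n+2)/2}$, so that $|\xi_{z,\theta r}-\xi_{z,r}|\le\Gamma\Phi(z,r)$. Put $\lambda_1=\frac14\min(\lambda_0,\delta/\Gamma)$. By (3.1) there is a small $r_1>0$ such that

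$$(1+2C_0)\sum_j\sigma(\theta^jr)\le\lambda_1\quad\text{for }r\le r_1.$$

Call $(z,r)$ *good* if $r\le r_1$, $d(\xi_{z,r})>5\delta$ and $\Phi(z,r)<\lambda_1$. Define $m_0=\lambda_1$ and $m_{j+1}=m_j/2+C_0\sigma(\theta^jr)$. Then $\sum_jm_j\le3\lambda_1$. For a good pair, (7.1) and induction give

$$\Phi(z,\theta^jr)\le m_j,\qquad|\xi_{z,\theta^jr}-\xi_{z,r}|\le3\Gamma\lambda_1\le\delta\qquad\text{for all }j.\tag{7.2}$$

For fixed $r$, the set of $z$ for which $(z,r)$ is good is open. On this set the continuous functions $z\mapsto\xi_{z,\theta^jr}$ converge uniformly, because $(m_j)$ is summable and independent of $z$. By Lebesgue's theorem, $Du$ has a continuous representative there.

**Step 3. There is $s_0>0$ such that $(z,s)$ is good whenever $s\le s_0$ and $W(z,s)\ge7\delta$.**

Let $\delta'=\lambda_1/3<\delta$. Let $v$ be the comparison function on $Q_r(z)$, where $r=s/\theta_{\delta'}$ and $\varepsilon$ is sufficiently small. By (3.6) we can choose $s_0\le r_1$, independently of $z$, so that $\langle J\rangle_{Q_s}\le c_\delta\delta'^2$ for $s\le s_0$.

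By (3.3),

$$d(Du)\le\max(w,\delta)+(J/c_\delta)^{1/2}.$$

So $W(z,s)\ge7\delta$ forces $\sup_{Q_s}w\ge6\delta$. Proposition 6(a), applied with $\delta'$, then gives $\operatorname{osc}_{Q_s}Dv\le\delta'$. In particular $w\ge\delta$ in $Q_s$. Using (3.3) again, we obtain

$$\Phi(z,s)\le2\delta'<\lambda_1,\qquad d(\xi_{z,s})\ge W(z,s)-\Phi(z,s)>5\delta.$$

**Step 4. Conclusion.** Let $\mathcal R$ be the largest open subset of $Q'$ on which $Du$ has a continuous representative, and let $z_0\in Q'\setminus\mathcal R$. Steps 2 and 3 give $W(z_0,s_0)<7\delta$. Hence $W(z,s_0)<7\delta$ for all $z$ near $z_0$.

Let such a $z$ be a Lebesgue point of $Du$ with $d(Du(z))>7\delta$. Then $W(z,s)=7\delta$ for some $s<s_0$, and $(z,s)$ is good. By (7.2) and the convexity of $d$,

$$d(Du(z))\le d(\xi_{z,s})+\delta\le W(z,s)+\delta=8\delta.$$

Thus $d(Du)\le8\delta$ a.e. near $z_0$. Since $\delta$ was arbitrary,

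$$\lim_{s\to0}\ \operatorname*{ess\,sup}_{Q_s(z_0)}d(Du)=0\qquad\text{for every }z_0\in Q'\setminus\mathcal R.$$

In particular, $Du\in E$ a.e. in $Q'\setminus\mathcal R$. The function equal to $K(Du)$ on $\mathcal R$ and to $0$ elsewhere is therefore a continuous representative of $K(Du)$ in $Q'$. ∎

## 8. The hypotheses and their sharpness

**The setting of [16] satisfies (A1)–(A3) locally.** Take $A=\nabla_\xi\mathcal F$, the set $\overline E$, and $\omega(r)=r$. Only the uniform bound in (A1) needs comment. On a large sphere $|\xi|=m$, the oscillation of $A(x,t,\cdot)$ is uniformly bounded by (A2), since $n\ge2$. Since $A(x,t,0)=0$, monotonicity gives $A(x,t,-me)\cdot e\le0$ for every unit vector $e$. So $A$ is uniformly bounded on the sphere, and by monotonicity also inside it.

**Condition (P) for Minkowski functionals.** Let $\mathsf g=|\cdot|_E$, where $\partial E$ is $C^2$ with positive curvature. The two ball conditions follow from Blaschke's rolling theorem. Outside $E$,

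$$D^2\tfrac1p(\mathsf g-1)^p=(\mathsf g-1)^{p-2}\big[(p-1)D\mathsf g\otimes D\mathsf g+(\mathsf g-1)D^2\mathsf g\big].$$

For $0<d<1$, the quantity $\mathsf g-1$ is comparable to $d$, and $D^2\mathsf g+D\mathsf g\otimes D\mathsf g$ is comparable to $I$. So the quadratic form in brackets is comparable to $(D\mathsf g\cdot\eta)^2+d|\eta|^2$. Since $D\mathsf g(\xi)=|D\mathsf g(\pi(\xi))|\,\nu(\xi)+O(d)$, this is comparable to $|\eta|_\xi^2$. The matrix is symmetric, so (1.3) follows.

**Lorentz data.** Let $f^*$ be the decreasing rearrangement of $|f|$. The layer-cake formula and Minkowski's inequality give

$$r\langle f^2\rangle_{Q_r(z)}^{1/2}\le Cr^{-n/2}\int_0^{|Q_r|}f^*(s)\,s^{-1/2}\,ds.$$

By Fubini's theorem, the integral of the right side against $dr/r$ over $(0,\infty)$ equals

$$C\int_0^\infty f^*(s)\,s^{1/(n+2)}\,\frac{ds}s=C\|f\|_{L^{n+2,1}}.$$

**$L^{n+2,1}$ cannot be replaced by $L^{n+2,m}$ for any $m>1$.** Near the origin put $\rho=(|x|^4+t^2)^{1/4}$ and

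$$u=x_1\big(4+\sin\log\log(1/\rho)\big).$$

Then $Du=(4+\sin\log\log(1/\rho))e_1+o(1)$. So $2\le|Du|\le6$ near the origin, and $\mathcal G(Du)$ has no continuous representative. On the other hand,

$$|\partial_tu|+|D^2u|\le\frac C{\rho\log(1/\rho)}.$$

Hence $u$ solves the model equation with $a=1$ and a right side that lies in $L^{n+2,m}$ for every $m>1$.

**Theorem 2 fails without (P).** This is the phenomenon noted in [5, Remark 1.3]. Let $A(\xi)=e^{-1/(|\xi|-1)}\xi/|\xi|$ for $|\xi|>1$, and $A=0$ otherwise. Near the origin let $u=u(x_1)$, with $u'=1$ for $x_1\le0$ and $u'=1+1/\log(1/x_1)$ for $x_1>0$. Then $A(Du)=(x_1)_+e_1$, so $f$ is bounded. But $|\mathcal G(Du)|=1/\log(1/x_1)$ for $x_1>0$, which is not Hölder continuous at $x_1=0$.
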